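\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Exact Pfaffian Statistics of Resonances in a One Dimensional White-Noise System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a half-line carrying a white-noise potential, attached to a perfect lead through a point contact. Feinberg expressed the average density of resonances (DOR) of this system through the solution of a Fokker-Planck equation. Here the complete joint distribution of the resonances is determined. We prove that for every strength of the disorder and of the contact they form a Pfaffian point process, whose kernel is an explicit double integral of Airy functions. A closed formula for the DOR is the one-point case. The proof rests on an exact Wick theorem for reflection amplitudes at complex wave numbers.
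\end{abstract}

\noindent{\bf Keywords:} resonances, disordered systems, Pfaffian point process, Darboux transformation, Wick theorem\\
{\bf PACS:} 03.65.Nk, 72.15.Rn, 02.50.Ey

\section{Introduction}
When a lead is attached to a disordered sample, its localized states acquire finite lifetimes. They turn into resonances, which are poles of the reflection amplitude or, equivalently, solutions of the Schr\"odinger equation that are purely outgoing in the lead. The resonances form a random set of points in the complex plane, and one would like to know its distribution.

Most work on one-dimensional systems concerns the average density of resonances (DOR). Kunz and Shapiro \cite{ks} studied a semi-infinite chain and derived the $1/\Gamma$ law for narrow widths $\Gamma$ at weak coupling. Feinberg \cite{feinberg} formulated the problem in the continuum, with white-noise disorder. His main result gives the DOR as the Laplacian of an integral over the probability density of the logarithmic derivative of the wave function at the contact. The Fokker-Planck equation for that density was left unsolved. At weak disorder the DOR was later studied in \cite{gs}, and computed explicitly by Fyodorov and Meibohm \cite{fm}; finite samples and imperfect contacts are treated in \cite{f1}. Very recently Fyodorov \cite{f2} solved the stationary Fokker-Planck equation at arbitrary disorder, which makes the integrand in Feinberg's formula explicit.

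Less is known about correlations. Klopp \cite{klopp} proved Poisson statistics for suitably rescaled, very narrow resonances of long lattice samples. Kozhan \cite{kozhan} found the joint law of the resonances of a Gaussian random matrix coupled to a discrete lead. In a different setting, the zeros of Gaussian power series are known to form a determinantal process for complex coefficients \cite{pv}, and a Pfaffian process for real ones \cite{forrester,ms}.

In this paper we determine the whole resonance process of the model of \cite{feinberg}, with no approximation in the disorder, the coupling, the energy or the width. We show that its $n$-point correlation function is a $2n\times2n$ Pfaffian built from one explicit function of two variables, Eq.~(\ref{main}). In Section 3 we show that a Darboux transformation preserves white noise, and deduce two identities for disorder averages. In Section 4 we use them to prove that the reflection amplitudes obey a fermionic Wick theorem. This is the central step. In Section 5 we convert it into a statement about resonances.

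\section{The Semi-Infinite System and its Reflection Amplitude}
The hamiltonian of \cite{feinberg} is
\begin{equation}
H=-\tfrac12\partial_x^2+V(x)-\tfrac{\lambda}{2}\delta(x),\qquad \lambda\in\mathbb R,
\end{equation}
where $V=0$ in the lead $x<0$, and $V$ is Gaussian white noise with $\langle V(x)V(x')\rangle=D\delta(x-x')$ for $x>0$. We take $(2D)^{-1/3}$ as the unit of length. Arbitrary $D>0$ is then restored by measuring $\lambda$ and all wave numbers in units of $(2D)^{1/3}$. In these units $2V=\sqrt2\,B'$, with $B$ a standard Brownian motion. Writing $E=k^2$ for twice the energy, we have inside the sample\footnote{For each continuous $B$, this is an ordinary linear system for $\psi$ and $\psi'-\sqrt2B\psi$.}
\begin{equation}\label{schr}
d\psi'=\psi\,(\sqrt2\,dB-E\,dx).
\end{equation}

We need some standard Weyl theory, which holds for such potentials \cite{egnt}. For non-real $E$, let $\mathbb H_E$ be the open half-plane (upper or lower) containing $E$. Since $\partial_x\im(\psi'\bar\psi)=-\im E\,|\psi|^2$, the logarithmic derivative stays in $\mathbb H_E$ when (\ref{schr}) is integrated towards smaller $x$. As $\psi'/\psi$ at $x=L$ ranges over the closure of $\mathbb H_E$, including $\infty$, its value at $x=0$ fills a disc. These Weyl discs are nested. They shrink to a point as $L\to\infty$ unless all solutions are square integrable, and this alternative does not depend on $E$.

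With probability one they do shrink. Indeed, $\int_n^{n+1}|\psi|^2\ge c_n(|\psi(n)|^2+|\psi'(n)|^2)$ with independent, identically distributed $c_n>0$, so two solutions with unit Wronskian cannot both be square integrable. The limit point $m(E)$ is the logarithmic derivative at $0+$ of the square integrable solution. It is holomorphic, and satisfies $m(E)\in\mathbb H_E$ and $m(\bar E)=\overline{m(E)}$.

It is convenient to rotate the wave number, and set
\[
\kappa=ik,\qquad E=-\kappa^2,\qquad Q_\pm=\{\re\kappa>0,\ \pm\im\kappa>0\}.
\]
The resonance quadrant $\re k>0$, $\im k<0$ becomes $Q_+$. Matching to the outgoing wave $e^{-ikx}$ across the contact shows, as in \cite{feinberg}, that the resonances are the zeros in $Q_+$ of
\begin{equation}\label{F}
F(\kappa)=m(-\kappa^2)+\lambda+\kappa .
\end{equation}
By Hurwitz's theorem they are the limits, as $L\to\infty$, of the resonances of the sample closed at $x=L$. They are also the zeros of
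\begin{equation}\label{r}
r(\kappa)=\frac{m(-\kappa^2)+\lambda+\kappa}{m(-\kappa^2)+\lambda-\kappa},\qquad \kappa\in Q_+\cup Q_- .
\end{equation}
The wave in the lead is $e^{-ikx}-re^{ikx}$, so $-r$ is the reflection amplitude at wave number $-k$. Clearly $r(\bar\kappa)=\overline{r(\kappa)}$. Since $\im m$ and $-\im\kappa$ have the same sign, $r$ is holomorphic and obeys the deterministic bound
\begin{equation}\label{bound}
|r(\kappa)|\le 1+2|\kappa|/|\im\kappa| .
\end{equation}

Our goal is to compute the correlation functions
\[
\rho_n(\kappa_1,\dots,\kappa_n)=\Big\langle\sum\ \prod_{j=1}^n\delta^{(2)}(\kappa_j-\kappa^{(j)})\Big\rangle ,
\]
where the sum runs over ordered $n$-tuples of distinct resonances. The DOR of \cite{feinberg} is $\rho_1$.

\section{A Darboux Transformation which Preserves the Disorder}
Fix $E=\epsilon+i\eta$ with $\eta\ne0$. Let $z(x)=u+iv$ be the logarithmic derivative of the square integrable solution, so that $z(0)=m(E)$ and $dz=-(z^2+E)dx+\sqrt2\,dB$. Introduce
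\begin{equation}\label{U}
y=\frac{\eta}{v}>0,\qquad p=u+\frac y2,\qquad U(p,y)=yp^2+\frac{y^3}{12}+\epsilon y+\frac{\eta^2}{y}.
\end{equation}
On an interval $0\le x\le T$ use the reversed time $t=T-x$. The Riccati equation becomes
\begin{equation}\label{langevin}
dp=(U_y-U_p)\,dt+\sqrt2\,dW,\qquad dy=-U_p\,dt ,
\end{equation}
where subscripts denote derivatives and $W(t)=B(T-t)-B(T)$. The stationary density $e^{-U}$, the gradient structure of the drift and the normalization (\ref{norm}) below are due to Fyodorov \cite{f2}. We rederive them because we need a stronger property, namely invariance under the reversal
\begin{equation}\label{reversal}
(p(t),y(t))\ \longmapsto\ (-p(T-t),\,y(T-t)).
\end{equation}

First drop the friction term $-U_p\,dt$ from the equation for $p$. The remaining flow preserves $dp\,dy$ for each $W$. The map (\ref{reversal}) sends its solutions to solutions driven by the Brownian motion $W(T)-W(T-t)$. Thus, if the initial point is distributed according to Lebesgue measure, the resulting measure $\nu$ on paths that exist up to time $T$ is invariant under (\ref{reversal}).

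Along these paths It\^o's formula gives $dU=\sqrt2\,U_p\,dW+U_{pp}\,dt$. Solutions of the full system (\ref{langevin}) do not explode, since $z$ stays in $\mathbb H_E$. By Girsanov's theorem, their path measure with initial weight $e^{-U}dp\,dy$ is
\[
\exp\Big\{-\tfrac12U\big|_{t=0}-\tfrac12U\big|_{t=T}+\int_0^T\big(\tfrac12U_{pp}-\tfrac14U_p^2\big)dt\Big\}\,\nu .
\]
This is again invariant under (\ref{reversal}). In particular $e^{-U}$ is stationary. Start the process from this law at $x=T$. Its value at $x=0$ has the same law and lies in the Weyl disc. Letting $T\to\infty$, we find that $m(E)$ has the distribution
\begin{equation}\label{P}
\frac{e^{-U}}{\mathcal N(E)}\,dp\,dy=P_E(z)\,du\,dv,\qquad P_E(z)=\frac{|\eta|}{v^2}\,\frac{e^{-U}}{\mathcal N(E)},
\end{equation}
with $\mathcal N=\int e^{-U}dp\,dy$. The density $P_E$ is bounded and has all moments.

The value $z(T)$ has law (\ref{P}) and is independent of the noise on $[0,T]$, so the reversal applies to $z(x)$ itself. It says that $x\mapsto(-p(x),y(x))$ solves (\ref{langevin}) with $x$ as time, driven by a Brownian motion $W^*$ that is independent of the initial point $z(0)$. Comparing the two equations for $p$ gives $\sqrt2\,dW^*=-\sqrt2\,dB-2\,dy$. Therefore
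\begin{equation}\label{burke}
\tilde B(x)=B(x)+\sqrt2\,\big(y(x)-y(0)\big)\quad\text{is a Brownian motion independent of } m(E).
\end{equation}
This use of time reversal is modelled on the Brownian versions of Burke's theorem \cite{oy}. The conclusion is a relative of the invariance of white noise under the KdV flow \cite{qv,kmv}.

The passage from $B$ to $\tilde B$ is a two-step Darboux transformation \cite{crum}, at $E$ and $\bar E$. Let $\chi$ be the square integrable solution of (\ref{schr}) at another energy $E'\in\mathbb H_E$, and put
\[
\hat z=-z-y,\qquad \chi_1=\chi'-z\chi,\qquad \tilde\chi=(E-E')\chi+y\chi_1 .
\]
Using the Riccati equation and $y'=2uy+y^2$, one finds in turn
\[
\chi_1'=(E-E')\chi-z\chi_1,\qquad \tilde\chi'=(\bar E-E')\chi_1-\hat z\tilde\chi,\qquad d\tilde\chi'=\tilde\chi\,(\sqrt2\,d\tilde B-E'dx).
\]
Hence, at every $x$, the logarithmic derivatives $m(E')=\chi'/\chi$ and $\tilde m(E')=\tilde\chi'/\tilde\chi$ are related by
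\begin{equation}\label{cf}
m(E')=z+\frac{E-E'}{z+q},\qquad q=\hat z+\frac{\bar E-E'}{\hat z+\tilde m(E')},
\end{equation}
or equivalently by a step of the Schur algorithm,
\begin{equation}\label{schur}
\frac{m(E')-z}{m(E')-\bar z}=\frac{E'-E}{E'-\bar E}\ \frac{\tilde m(E')-y-z}{\tilde m(E')-y-\bar z}.
\end{equation}
By the Schwarz-Pick lemma the last factor has modulus at most one. So $\tilde\chi'/\tilde\chi$ lies in the closure of $\mathbb H_E$ for all $x$. Its value at $x=0$ thus belongs to every Weyl disc of $\tilde B$, and is the Weyl function of $\tilde B$. Complex conjugation extends (\ref{schur}) to $E'$ in the other half-plane.

From now on $x=0$. We have shown that {\em the function $\tilde m$ defined by (\ref{schur}) has the same law as the function $m$, and is independent of $z=m(E)$.}

Two identities follow. Let $E_1,\dots,E_n$ be non-real and different from $E,\bar E$. Write $m_j=m(E_j)$ and $\partial_j=\partial/\partial m_j$. Let $G(z,m_1,\dots,m_n)$ be holomorphic on the product of the relevant half-planes, and polynomially bounded together with its first derivatives. Then $\mathcal N\langle G\rangle$ is the average over $\tilde m$ of $\int e^{-U}G\,dp\,dy$, with $m_j$ given by (\ref{cf}). Now
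\[
z=p-\frac y2+\frac{i\eta}{y},\qquad \hat z=-p-\frac y2-\frac{i\eta}{y},\qquad -U=\frac{z^3}{3}+Ez+\frac{\hat z^3}{3}+\bar E\hat z .
\]
Consider the operators
\[
X=\Big(\frac12-\frac{i\eta}{y^2}\Big)\partial_p-\partial_y,\qquad Y=\partial_E-\frac1{2y}\partial_p,\qquad \partial_E=\tfrac12(\partial_\epsilon-i\partial_\eta).
\]
Both annihilate $\hat z$ and $\bar E$, and therefore $q$ at fixed $\tilde m$. Moreover $Xz=YE=1$ and $XE=Yz=0$. Apply them to $e^{-U}G$ and integrate over $p$ and $y$. The total derivatives drop out,\footnote{By (\ref{schur}), $m_j$ stays within a bounded hyperbolic distance of $z$ or $\bar z$, whatever $\tilde m$ is. All integrands are therefore bounded by $e^{-U}$ times a polynomial in $|p|,y,1/y$, locally uniformly in $E$. This also justifies differentiation under the integral.} and we obtain
\begin{align}
0&=\Big\langle (z^2+E)G+\partial_zG+\sum_j\Big[1-\frac{(m_j-z)^2}{E-E_j}\Big]\partial_jG\Big\rangle,\label{I1}\\
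(\partial_E+\Omega)\langle G\rangle&=\Big\langle zG+\sum_j\frac{m_j-z}{E-E_j}\,\partial_jG\Big\rangle,\qquad \Omega(E)=\partial_E\log\mathcal N .\label{I2}
\end{align}

The choices $G=1$ and $G=z$ give $\Omega=\langle z\rangle$ and $\Omega'+\Omega^2=-E$. Thus $\Omega=A'/A$ with $A''=-EA$, as in Halperin's work \cite{halperin}. For $\im E<0$ we must take $A=\Ai(e^{i\pi/3}E)$, since any independent solution has $\im\Omega>0$ far out on the ray $\arg E=-\pi/3$. For $\im E>0$ we take the conjugate solution. Accordingly, define
\begin{equation}\label{a}
a(\kappa)=A(-\kappa^2)=\Ai\big(e^{\mp2\pi i/3}\kappa^2\big),\qquad\kappa\in Q_\pm ,
\end{equation}
which has no zeros in $Q_\pm$. Since $\mathcal N$ is real, it is a constant multiple of $|a|^2$. As $\eta\to0$,
\[
\mathcal N\to\sqrt\pi\int_0^\infty y^{-1/2}e^{-y^3/12-\epsilon y}dy=\pi^2\big[\Ai^2(-\epsilon)+\Bi^2(-\epsilon)\big]=4\pi^2|A(\epsilon)|^2
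\]
by \cite[Eqs. 9.11.4, 9.2.11]{dlmf}. Hence
\begin{equation}\label{norm}
\mathcal N(-\kappa^2)=4\pi^2|a(\kappa)|^2 .
\end{equation}

\section{A Wick Theorem for Reflection Amplitudes}
For points of $Q_+\cup Q_-$ define the antisymmetric holomorphic functions
\begin{equation}\label{Theta}
\Theta_n(\kappa_1,\dots,\kappa_n)=\prod_{j<l}\sigma(\kappa_j,\kappa_l)\,\Big\langle\prod_{j=1}^nr(\kappa_j)\Big\rangle,\qquad \sigma(\kappa,\kappa')=\frac{\kappa-\kappa'}{\kappa+\kappa'} .
\end{equation}
We set $\Theta_0=1$, $R=\Theta_1$ and $K=\Theta_2$. We shall show that $\Theta_{2n}$ is the Pfaffian of $K$, by deriving a first order differential equation in one of the arguments. Put
\begin{equation}\label{phi}
\varphi(\kappa)=\lambda^2\kappa-\tfrac23\kappa^3,\qquad f(\kappa)=\frac{\kappa\,e^{\varphi(\kappa)}}{a(\kappa)},\qquad s_\pm(\kappa)=2\lambda\pm\Big(\frac{\lambda^2}{\kappa}+\frac1{\kappa^2}\Big),
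\end{equation}
and introduce the operator
\begin{equation}\label{D}
\mathcal Dg=\frac{e^{\varphi}}{a}\,\partial_\kappa\frac gf=\big[\partial_\kappa+2\kappa^2-\lambda^2-2\kappa\,\Omega(-\kappa^2)\big]\frac g\kappa .
\end{equation}

Take $\kappa,\kappa_1,\dots,\kappa_n$, no two of which are equal or conjugate. (The excluded cases follow by continuity.) Write $E_j=-\kappa_j^2$, $M_j=m_j+\lambda$, $r_j=r(\kappa_j)$ and
\[
\Delta_j=E-E_j=\kappa_j^2-\kappa^2,\qquad \Phi=\prod_{j=1}^n\sigma(\kappa,\kappa_j)\,r_j .
\]
Direct differentiation gives
\begin{equation}\label{elem}
(\kappa_j^2-M_j^2)\,\partial_j\Phi=2\kappa_j\Phi,\qquad \partial_\kappa\Phi=-\sum_j\frac{2\kappa_j}{\Delta_j}\,\Phi .
\end{equation}

Let $\zeta=z+\lambda-\kappa$, so that $r(\kappa)/\kappa=1/\kappa+2/\zeta$. We compute $\mathcal D\langle r(\kappa)\Phi\rangle$ from (\ref{I2}) with $G=(1/\kappa+2/\zeta)\Phi$, using $dE/d\kappa=-2\kappa$ and including the explicit dependence of $G$ on $\kappa$. To the result we add the vanishing average (\ref{I1}) with $G=2\Phi/\zeta$. The terms $\pm2\Phi/\zeta^2$ cancel. The remaining terms without an index $j$ are
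\[
\Big[-\frac1{\kappa^2}+(2\kappa^2-\lambda^2-2\kappa z)\Big(\frac1\kappa+\frac2\zeta\Big)+\frac{2(z^2-\kappa^2)}{\zeta}\Big]\Phi=-s_+(\kappa)\Phi,
\]
because $(z-\kappa)^2-\lambda^2=\zeta(z-\kappa-\lambda)$. With $d_j=m_j-z=M_j-\kappa-\zeta$, the terms with index $j$ are
\[
\frac1{\Delta_j}\Big[-\Big(\frac1\kappa+\frac2\zeta\Big)(2\kappa_j+2\kappa d_j\partial_j)+\frac2\zeta(\Delta_j-d_j^2)\partial_j\Big]\Phi .
\]
Here $\Delta_j-d_j^2-2\kappa d_j=\kappa_j^2-(M_j-\zeta)^2$, so the pole in $\zeta$ cancels by (\ref{elem}). The terms linear in $\zeta$ cancel as well, and we are left with
\begin{equation}\label{T}
\mathcal D\langle r(\kappa)\Phi\rangle=\Big\langle-s_+(\kappa)\Phi+\sum_j\frac2{\Delta_j}\Big[(M_j+\kappa)\partial_j-\frac{\kappa_j}{\kappa}\Big]\Phi\Big\rangle\equiv\mathcal T(\kappa).
\end{equation}
The random variable $z=m(-\kappa^2)$ has disappeared from the right-hand side. Consequently $\mathcal T$ is a {\em rational} function of $\kappa$, and it is determined by its poles and its value at infinity.

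As $\kappa\to\infty$ we have $\mathcal T\to-2\lambda\langle\prod r_j\rangle$. There is no pole at $\kappa=\kappa_j$, since $\sigma(\kappa,\kappa_j)/\Delta_j=-(\kappa+\kappa_j)^{-2}$. Near $\kappa=0$ we have $\Phi=(-1)^n(1-2\kappa\sum_j\kappa_j^{-1}+\dots)\prod r_j$. The two contributions containing $\sum_j\kappa_j^{-1}$ cancel, and the principal part at $0$ is
\[
-(-1)^n\Big(\frac{\lambda^2}\kappa+\frac1{\kappa^2}\Big)\Big\langle\prod_jr_j\Big\rangle .
\]

It remains to examine $\kappa=-\kappa_j$. Put
\[
\tau=\kappa+\kappa_j,\qquad \zeta_j=M_j-\kappa_j,\qquad \Delta_{jl}=E_j-E_l,\qquad \Psi=\prod_{l\ne j}\sigma(-\kappa_j,\kappa_l)\,r_l .
\]
We have $r_j=1+2\kappa_j/\zeta_j$, and hence $\zeta_j\partial_jr_j+r_j=1$. The $j$-th term of the sum in (\ref{T}) is therefore
\[
-\frac2{\tau^2}\Big[1+\tau\Big(\partial_jr_j+\frac{r_j}{\kappa_j}-\sum_{l\ne j}\frac{2\kappa_l}{\Delta_{jl}}\Big)+O(\tau^2)\Big]\Psi .
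\]
All other terms have only the simple pole of $\sigma(\kappa,\kappa_j)=1-2\kappa_j/\tau$. Thus the coefficient of $\tau^{-2}$ in $\mathcal T$ is $-2\langle\Psi\rangle$, and the residue is
\begin{equation}\label{res}
\Big\langle\big[-2\partial_jr_j+(4\lambda\kappa_j-2\lambda^2)r_j\big]\Psi+\sum_{l\ne j}\frac4{\Delta_{jl}}\big[\kappa_l(1-r_j)-\kappa_jr_j(M_l-\kappa_j)\partial_l\big]\Psi\Big\rangle .
\end{equation}
To (\ref{res}) we add the vanishing average (\ref{I1}), now with $E_j,m_j$ in the role of $E,z$, and with $G=2(r_j-1)\Psi=4\kappa_j\Psi/\zeta_j$. This removes $\partial_jr_j$. The other terms without an index $l$ combine into $\Psi$ times
\[
(4\lambda\kappa_j-2\lambda^2)r_j+\frac{4\kappa_j(m_j^2-\kappa_j^2)}{\zeta_j}=4\kappa_jm_j+4\kappa_j^2-2\lambda^2 .
\]
With $N=M_l-\kappa_j$, the terms with index $l$ combine into
\[
\frac{4\kappa_j}{\Delta_{jl}}\Big[-\frac{2\kappa_l}{\zeta_j}-\Big(1+\frac{2\kappa_j}{\zeta_j}\Big)N\partial_l+\frac{\Delta_{jl}-(N-\zeta_j)^2}{\zeta_j}\,\partial_l\Big]\Psi=4\kappa_j\,\frac{m_l-m_j}{E_j-E_l}\,\partial_l\Psi .
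\]
Here we used $\Delta_{jl}-N^2-2\kappa_jN=\kappa_l^2-M_l^2$ and (\ref{elem}). Finally, apply (\ref{I2}) at $E_j$ to $G=\prod_{l\neq j}r_l$, whose average does not depend on $E_j$. It gives
\[
\Big\langle m_j\Psi+\sum_{l\ne j}\frac{m_l-m_j}{E_j-E_l}\,\partial_l\Psi\Big\rangle=\Omega(E_j)\langle\Psi\rangle .
\]
The principal part of $\mathcal T$ at $-\kappa_j$ is therefore $c(\kappa,\kappa_j)\langle\Psi\rangle$, where
\begin{equation}\label{c}
c(\kappa,\kappa')=-\frac2{(\kappa+\kappa')^2}+\frac{4\kappa'^2-2\lambda^2+4\kappa'\,\Omega(-\kappa'^2)}{\kappa+\kappa'} .
\end{equation}

We now add up the partial fractions and multiply by $\prod_{j<l}\sigma(\kappa_j,\kappa_l)$. Since $\sigma(-\kappa_j,\kappa_l)=1/\sigma(\kappa_j,\kappa_l)$, we arrive at the closed recursion
\begin{equation}\label{rec}
\mathcal D\,\Theta_{n+1}(\kappa,\kappa_1,\dots,\kappa_n)=-s_\pm(\kappa)\,\Theta_n+\sum_{j=1}^n(-1)^{j-1}c(\kappa,\kappa_j)\,\Theta_{n-1}^{(j)} .
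\end{equation}
The upper sign holds for even $n$ and the lower for odd $n$, and the superscript $(j)$ means that $\kappa_j$ is omitted. The first two cases are
\begin{equation}\label{RK}
\mathcal DR=-s_+,\qquad \mathcal DK(\kappa,\kappa')=-s_-(\kappa)R(\kappa')+c(\kappa,\kappa').
\end{equation}

The recursion is solved by Pfaffians. For even $n$ let $\Pi_n=\Pf[K(\kappa_j,\kappa_l)]$. For odd $n$ let $\Pi_n=\sum_j(-1)^{j-1}R(\kappa_j)\Pi^{(j)}_{n-1}$, which is the Pfaffian of the same matrix bordered by the column $R(\kappa_j)$. For even $n$ the sum $\sum_j(-1)^{j-1}R(\kappa_j)\Pi^{(j)}_{n-1}$ vanishes, being a Pfaffian with two equal borders. Expansion along the first row gives
\[
\Pi_{n+1}(\kappa,\kappa_1,\dots,\kappa_n)=\sum_{j=1}^n(-1)^{j-1}K(\kappa,\kappa_j)\Pi_{n-1}^{(j)}+\begin{cases}R(\kappa)\Pi_n,&n\text{ even},\\0,&n\text{ odd}.\end{cases}
\]
Applying $\mathcal D$ and using (\ref{RK}), we see that for both parities the $\Pi_n$ satisfy (\ref{rec}).

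Suppose that $\Theta$ and $\Pi$ agree up to order $n$. Then $\Theta_{n+1}-\Pi_{n+1}$ is annihilated by $\mathcal D$, so in each quadrant it is a multiple of $f(\kappa)$. By (\ref{bound}) it remains bounded as $\kappa\to\infty$ along $\arg\kappa=\pm\pi/3$. On these rays $a=\Ai(|\kappa|^2)$ and $\kappa^3=-|\kappa|^3$, so that $|f|\to\infty$. The multiple must therefore vanish. By induction $\Theta_n=\Pi_n$ for all $n$, and in particular
\begin{equation}\label{wick}
\prod_{1\le j<l\le2n}\frac{\kappa_j-\kappa_l}{\kappa_j+\kappa_l}\ \Big\langle\prod_{j=1}^{2n}r(\kappa_j)\Big\rangle=\Pf\Big[\frac{\kappa_j-\kappa_l}{\kappa_j+\kappa_l}\,\big\langle r(\kappa_j)r(\kappa_l)\big\rangle\Big]_{j,l=1}^{2n}.
\end{equation}
This is the Wick theorem.

To compute $K$, apply to the second equation in (\ref{RK}) the operator $\mathcal D'$, which is (\ref{D}) in the variable $\kappa'$. Write $\Sigma=\kappa+\kappa'$. Owing to $\Omega'+\Omega^2=-E$, all terms containing $\Omega$ cancel:
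\[
\mathcal D'c=\frac2\Sigma\Big(2-4\lambda^2\kappa'+\frac{\lambda^4}{\kappa'}+\frac{\lambda^2}{\kappa'^2}\Big)-\frac{8\kappa'^2-4\lambda^2}{\kappa'\Sigma^2}+\frac2{\kappa'^2\Sigma^2}+\frac4{\kappa'\Sigma^3}.
\]
Adding $s_-(\kappa)s_+(\kappa')$ and collecting powers of $\lambda$, we find $\mathcal D\mathcal D'K=\Lambda$, where
\begin{equation}\label{Lambda}
\Lambda(\kappa,\kappa')=(\kappa-\kappa')\bigg[(1+\lambda^2\Sigma)\Big(\frac4{\Sigma^2}+\frac{\Sigma^2+2\kappa\kappa'}{(\kappa\kappa')^2\Sigma^3}\Big)+\frac{2\lambda\Sigma}{(\kappa\kappa')^2}+\frac{2\lambda^3}{\kappa\kappa'}+\frac{\lambda^4}{\kappa\kappa'\Sigma}\bigg].
\end{equation}
The antisymmetry of $\Lambda$ is a check on the calculation, which treated the two variables quite differently. We now integrate from infinity in both variables, where $K$ is bounded and $1/f\to0$. This gives $K(\kappa,\kappa')=f(\kappa)f(\kappa')\,I(\kappa,\kappa')$, with
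\begin{equation}\label{kernel}
I(\kappa,\kappa')=\int_\kappa^\infty\!dt\int_{\kappa'}^\infty\!dt'\ e^{\frac23(t^3+t'^3)-\lambda^2(t+t')}\,a(t)\,a(t')\,\Lambda(t,t').
\end{equation}
Each contour stays in the quadrant $Q_\pm$ in which it starts, and runs to infinity along $\arg t=\pm\pi/3$.

\section{The Correlation Functions of Resonances}
To pass from $r$ to its zeros, we borrow from Peres and Vir\'ag \cite{pv} the idea of dividing out one zero at a time. Here the division is performed by the transformation (\ref{schur}).

Suppose that $\kappa=\alpha+i\beta\in Q_+$ is a resonance, and apply (\ref{schur}) at $E=-\kappa^2$. Then
\[
z=-\kappa-\lambda,\qquad y=2\alpha,\qquad p=-\lambda,\qquad U=2\re\varphi(\kappa).
\]
With $M=m(-\kappa'^2)+\lambda$ and $\tilde M=\tilde m(-\kappa'^2)+\lambda$, relation (\ref{schur}) reads
\[
\frac{M+\kappa}{M+\bar\kappa}=\frac{\kappa^2-\kappa'^2}{\bar\kappa^2-\kappa'^2}\ \frac{\tilde M-\bar\kappa}{\tilde M-\kappa}.
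\]
The M\"obius map $\tilde M\mapsto M$ fixes $\pm\kappa'$ and sends $\bar\kappa$ to $-\kappa$. Hence the function $\tilde r$, built from $\tilde m$ as in (\ref{r}), satisfies
\begin{equation}\label{blaschke}
r(\kappa')=b_\kappa(\kappa')\,\tilde r(\kappa'),\qquad b_\kappa(\kappa')=\sigma(\kappa',\kappa)\,\sigma(\kappa',\bar\kappa).
\end{equation}
In particular $|F'(\kappa)|=|2\kappa\,r'(\kappa)|=(\beta/\alpha)|\tilde r(\kappa)|$.

Next we derive a weighted Kac-Rice formula. For any $\kappa\in Q_+$, let $\tilde r_\kappa$ be the function obtained from $r$ by applying (\ref{schur}) at $E=-\kappa^2$. It depends continuously on $\kappa$ in the sense of locally uniform convergence. Let $h(\kappa,r)$ be bounded and continuous, with compact support in $\kappa$. Define $N_h(\xi)=\sum_{F(\kappa)=\xi}h(\kappa,\tilde r_\kappa)$, counting multiplicities. The change of variables $\xi=F(\kappa)$, together with the independence of $z$ and $\tilde m$, gives for almost every $\xi$
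\begin{equation}\label{rice}
\langle N_h(\xi)\rangle=\int d^2\kappa\ P_{-\kappa^2}(\xi-\kappa-\lambda)\,\Big\langle|F'(\kappa)|^2\,h(\kappa,\tilde r)\Big\rangle_{z=\xi-\kappa-\lambda}.
\end{equation}
The last average is over $\tilde m$ alone, with $F'(\kappa)$ expressed through $z$ and $\tilde m(E)$ by (\ref{schur}).

Both sides of (\ref{rice}) are continuous at $\xi=0$. For the right-hand side this follows by dominated convergence, since $|m'(E)|\le1/y$. On the left, $N_h$ is almost surely continuous by Hurwitz's theorem, and it is uniformly integrable. Indeed, Jensen's formula bounds the number of solutions of $F=\xi$ in a small disc around $\kappa_0$ by a constant times $\log(\sup|F-\xi|/|F(\kappa_0)-\xi|)$, the supremum being taken over a larger disc. This quantity has a second moment that is bounded uniformly for small $\xi$, because $P_E$ is bounded and, by the Schwarz-Pick lemma, the supremum has all moments.

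We may therefore set $\xi=0$. Using (\ref{P}), (\ref{norm}), (\ref{blaschke}) and the equality in law of $\tilde r$ and $r$, we obtain
\begin{equation}\label{palm}
\Big\langle\sum_{r(\kappa)=0}h(\kappa,r/b_\kappa)\Big\rangle=\int_{Q_+}d^2\kappa\ w(\kappa)\,\big\langle|r(\kappa)|^2\,h(\kappa,r)\big\rangle,\qquad w=\frac{\beta}{2\pi^2\alpha}\Big|\frac{e^{-\varphi}}{a}\Big|^2 .
\end{equation}
This is an equality of measures, so it extends to all non-negative measurable $h$. Let $h$ be the indicator that its second argument vanishes at $\kappa$. The right-hand side is then zero, so the resonances are almost surely simple.

The zeros of $r/b_\kappa$ in $Q_+$ are the resonances other than $\kappa$. We can thus apply (\ref{palm}) $n$ times. Each application, at $\kappa_l$ say, replaces every factor $|r(\kappa_j)|^2$ produced earlier by $|b_{\kappa_l}(\kappa_j)r(\kappa_j)|^2$. The outcome is
\begin{equation}\label{rhon}
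\rho_n(\kappa_1,\dots,\kappa_n)=\prod_jw(\kappa_j)\ \prod_{j<l}|b_{\kappa_l}(\kappa_j)|^2\ \Big\langle\prod_j|r(\kappa_j)|^2\Big\rangle .
\end{equation}
Since $\sigma(\kappa,\bar\kappa)=i\beta/\alpha$, the factors $\beta/\alpha$ and $|b|^2$ in (\ref{rhon}) make up exactly $i^{-n}$ times the product of $\sigma$'s in $\Theta_{2n}(\kappa_1,\bar\kappa_1,\dots,\kappa_n,\bar\kappa_n)$. We insert the Wick theorem (\ref{wick}) and take the factors $f$ out of the Pfaffian. We conclude that, {\em for every real $\lambda$, every $n\ge1$ and all $\kappa_1,\dots,\kappa_n\in Q_+$,}
\begin{equation}\label{main}
\boxed{\ \rho_n(\kappa_1,\dots,\kappa_n)=\prod_{j=1}^n\frac{|\kappa_j|^2}{2\pi^2i\,|a(\kappa_j)|^4}\ \ \Pf\begin{bmatrix}I(\kappa_j,\kappa_l)&I(\kappa_j,\bar\kappa_l)\\ I(\bar\kappa_j,\kappa_l)&I(\bar\kappa_j,\bar\kappa_l)\end{bmatrix}_{j,l=1}^n\ }
\end{equation}
with $a$, $\Lambda$ and $I$ given by (\ref{a}), (\ref{Lambda}) and (\ref{kernel}). In other words, the resonances form a Pfaffian point process. This is the main result of the paper.

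The case $n=1$ evaluates the integral representation of \cite{feinberg} in closed form:
\begin{equation}\label{dor}
\rho_1(\kappa)=\frac{|\kappa|^2\ \im I(\kappa,\bar\kappa)}{2\pi^2\,|\Ai(e^{-2\pi i/3}\kappa^2)|^4},\qquad\kappa=ik .
\end{equation}
The case $n=2$ gives the pair correlation, which vanishes at coinciding points:
\begin{equation}
\rho_2(\kappa,\kappa')=\rho_1(\kappa)\rho_1(\kappa')-\frac{|\kappa\kappa'|^2}{4\pi^4|a(\kappa)a(\kappa')|^4}\Big(|I(\kappa,\bar\kappa')|^2-|I(\kappa,\kappa')|^2\Big).
\end{equation}

Formula (\ref{main}) determines the full distribution. Since $|b_\kappa|\le1$ in $Q_+$, Eqs.~(\ref{bound}) and (\ref{rhon}) imply $\rho_n\le C^n$ on compact sets. Hence, for any bounded measurable $g$ with compact support in $Q_+$,
\begin{equation}
\Big\langle\prod_{\rm resonances}\big(1-g(\kappa)\big)\Big\rangle=\sum_{n\ge0}\frac{(-1)^n}{n!}\int\rho_n\prod_{j=1}^ng(\kappa_j)\,d^2\kappa_j .
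\end{equation}
By (\ref{main}) this absolutely convergent series is a Fredholm Pfaffian. If $g$ is the indicator of a region, it is the probability that the region contains no resonance.

Two limits allow a comparison with earlier work. They are leading-order checks, and play no part in the proof.

First, weak disorder corresponds in our units to $\beta\to\infty$ with $\gamma=8\alpha\beta^2$ fixed. Take $\lambda=0$. Then $\Omega\simeq-\kappa$ and $w\simeq2\beta^2/\pi\alpha$, and (\ref{RK}) reduces to $(\partial_\gamma-1)(\langle|r|^2\rangle/\gamma)=-\gamma^{-2}$. Therefore
\[
\rho_1\simeq\frac{2\beta^2}{\pi\alpha}\Big[1-\gamma e^\gamma\int_\gamma^\infty e^{-t}\,\frac{dt}t\Big].
\]
After division by the Jacobian $|dE/d\kappa|^2\simeq4\beta^2$, this is the formula of Fyodorov and Meibohm \cite{fm}. It contains the $1/\Gamma$ law at small $\gamma$.

Second, for very broad resonances let $|\kappa|\to\infty$ at a fixed angle. The endpoints then dominate (\ref{kernel}), so that $K\simeq\Lambda/16\kappa\kappa'$ and
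\[
\rho_1\simeq\frac{\beta\,(1+2\lambda^2\alpha)\,e^{-2\lambda^2\alpha}}{4\pi\alpha^2|\kappa|}.
\]
At $\lambda=0$ the kernel becomes $(\kappa-\kappa')/(\kappa+\kappa')^2$, up to factors depending on one variable. This is the half-plane form of the kernel for the complex zeros of the real Gaussian power series \cite{forrester,ms}. It is to be expected, because in this limit $r$ is given by the Born approximation and is Gaussian.

The derivation used both the infinite length of the sample and the fact that $m$ is a scalar. Correlations of resonances in finite samples at arbitrary disorder, and in the multichannel model of \cite{f2}, are not covered by it.

\end{document}
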